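# Exact localization and anomalous relaxation in Landau level subbands

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove localization results for interacting electrons in bands derived from the lowest Landau level, with no assumption on level statistics. For the non-topological subband bound to point scatterers with independent strengths, we construct exact quasi-local integrals of motion at all energies and for any interaction strength. The construction applies to any hard-core arrangement of scatterers once a hierarchy of empty corridors is inserted. This costs an arbitrarily small elongation on a cylinder and a logarithmic one in the plane. Without corridors, the subband is never a normal metal on a cylinder, where charge spreads more slowly than any power of time. In the plane, voids impose a power-law memory that outlasts diffusion when the scatterers are dilute. Finally, the full Landau level, with Chern number one, can be many-body localized on a cylinder of any circumference.

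---

Whether many-body localization (MBL) [1] can occur in a Landau level has been studied mainly by heuristic arguments [2] and small-system numerics [3]. Krishna, Ippoliti and Bhatt (KIB) split the lowest Landau level (LLL) into subbands [4,5]. They found no localization in topological subbands, in either the one- or the two-dimensional limit. In non-topological subbands they found evidence of a transition in one dimension, and an inconclusive drift in two.

The closest rigorous results concern spin chains. Proofs of MBL at strong disorder assume limited level attraction, an unproved bound on small many-body gaps [6–8]. Borgnia *et al.* remove this assumption for an Ising chain with heavy-tailed weak bonds [8]. De Roeck *et al.* prove unconditionally that rare stretches of a strongly disordered chain are localized, and deduce a power-law bound on the conductance [9]. In two dimensions, avalanches are expected to destroy MBL [10], and rare insulating regions are expected to be negligible next to diffusive tails [11].

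In this work we exploit the Gaussian decay of LLL orbitals, familiar from hopping conduction in strong fields [12]. An empty corridor of width $g$ suppresses couplings by $e^{-cg^2}$, while a planar cluster of diameter $R$ has $e^{c'R^2}$ states. The two exponents scale alike, which lets us go beyond one dimension.

Theorem 1 gives permanent ergodicity breaking in the KIB scatterer Hamiltonian, on cylinders and in the plane, for suitably spaced scatterers. Theorem 2 treats randomly placed scatterers at all couplings. Theorem 3 shows that a nonzero Chern number is no obstruction to MBL in the one-dimensional limit.

***Method.*** We set the magnetic length to one and work in the plane or on a cylinder of circumference $L_y$. The scatterers form a finite set $Z$, with positions $\mathbf r_j$ at mutual distance at least $d$. We assume $d\ge4.38$, the KIB value, and $L_y\ge d$.

Let $z_j$ be the LLL coherent state at $\mathbf r_j$, summed over images on the cylinder. The $z_j$ span the non-topological subband, whose projector is $P$. Writing $a(f)$ for the operator that annihilates orbital $f$, the projected Hamiltonian is

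$$H_Z=-\sum_jV_j\,a_j^\dagger a_j+U\int d^2r\;b_{\mathbf r}^\dagger b_{\mathbf r},\qquad a_j=a(z_j),\quad b_{\mathbf r}=a(Pf^0_{\mathbf r})\,a(Pf^1_{\mathbf r}).\tag{1}$$

Here $f^0_{\mathbf r}$ and $f^1_{\mathbf r}$ are the LLL orbitals of angular momentum 0 and 1 about $\mathbf r$. The second term is the $V_1$ pseudopotential, with its normalization absorbed in $U$. The $V_j$ are independent and uniform on $[1-W,1+W]$, with $0<W\le1$. We put $J=1+|U|$. Constants $C$ never depend on the system size.

Write the Gram matrix $S_{jk}=\langle z_j|z_k\rangle$ as $S=1+K$. In the plane $|K_{jk}|=e^{-|\mathbf r_j-\mathbf r_k|^2/4}$ for $j\ne k$. At most $8t^2/d^2$ other scatterers, or images, lie within distance $t\ge d$ of a given one. Hence

$$\sum_k|K_{jk}|\le8(1+4/d^2)\,e^{-d^2/4}\le s:=0.08.\tag{2}$$

The operators $c=S^{-1/2}a$ are canonical fermions, and $n_j=c_j^\dagger c_j$. With $\tilde c=S^{-1/2}c$ we have $a(Pf)=\sum_j\langle f|z_j\rangle\tilde c_j$, so

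$$H_Z=-\sum_jV_ja_j^\dagger a_j+U\sum_{jklm}u_{jklm}\,\tilde c_j^\dagger\tilde c_k^\dagger\tilde c_l\tilde c_m,\qquad a=S^{1/2}c.\tag{3}$$

Each coefficient $u_{jklm}$ depends only on its four positions. For $\Lambda\subset Z$, let $H_\Lambda$ be Eq. (3) built from the Gram matrix of $\Lambda$ and the operators $c_j$, $j\in\Lambda$.

**Lemma 1.** *Let $0<\mu<3/16$. For disjoint $X,Y\subset Z$,*

$$\|H_{X\cup Y}-H_X-H_Y\|\le C_\mu J\,\Sigma,\qquad\Sigma=\sum_{j\in X,\,k\in Y}e^{-\mu|\mathbf r_j-\mathbf r_k|^2}.$$

*Also $\|[H_Z,c_j]\|\le CJ$ for every $j$.*

*Proof.* Let $\rho_1,\dots,\rho_4$ be the distances from $\mathbf r$ to four scatterers. The Gaussian form of the overlaps gives

$$|u_{jklm}|\le C\int d^2r\prod_i(1+\rho_i)e^{-\rho_i^2/4}\le C_\delta\int d^2r\;e^{-\delta\sum\rho_i^2}\,e^{-(1/4-2\delta)\sum\rho_i^2}.$$

In particular, the sum of $|u|$ over any three indices is bounded.

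Now $\sum\rho_i^2$ is at least one quarter of the sum of the six squared pair distances. On the cylinder this follows by taking the images nearest to $\mathbf r$. A quadruple meeting both $X$ and $Y$ has at least three pairs joining $X$ to $Y$. If the shortest has length $\Delta$, then $\sum\rho_i^2\ge3\Delta^2/4$. We use the factor $e^{-\delta\sum\rho_i^2}$ to integrate over $\mathbf r$ and to sum over the two indices outside that pair. For small $\delta$, the mixed quadruples therefore contribute $\sum|u|\le C\Sigma$.

Let $S$ now be the Gram matrix of $X\cup Y$, and let $S_0=1+K_0$ be its block-diagonal part. Denote by $|\cdot|_1$ the sum of the moduli of all entries. Equation (2) gives $|K^n-K_0^n|_1\le ns^{n-1}|K-K_0|_1$. The binomial series then yields

$$|S^{\pm1/2}-S_0^{\pm1/2}|_1\le(1-s)^{-2}|K-K_0|_1\le C\Sigma.\tag{4}$$

To pass from $H_{X\cup Y}$ to $H_X+H_Y$, we drop the mixed quadruples and replace $S$ by $S_0$ one fermion factor at a time. All the $a_j$ and $\tilde c_j$ have bounded norm, so the total change is at most $CJ\Sigma$.

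The commutator bound follows from Eq. (3), because $S^{\pm1/2}$ has absolute column sums at most $(1-s)^{-1}$. ∎

The next estimate, in the spirit of Wegner [13], replaces limited level attraction. It allows arbitrarily small gaps between states that an observable $M$ does not distinguish.

**Lemma 2.** *Let $H(v)=H(0)-vM$, with Hermitian $D\times D$ matrices. Call $v$ $\eta$-resonant if $H(v)$ has two normalized eigenvectors whose energies differ by less than $\eta$ and whose expectations of $M$ differ by at least $1/2$. The $\eta$-resonant values have Lebesgue measure at most $4\eta D^2$.*

*Proof.* The eigenvalues $E_a(v)$ and an orthonormal eigenbasis can be chosen analytic in $v$ [14]. On each eigenspace, the compression of $M$ has eigenvalues $-E_a'(v)$. At a resonant $v$, some difference $f_{ab}=E_a-E_b$ therefore satisfies $|f_{ab}|<\eta$ and $|f_{ab}'|\ge1/2$.

The product

$$\prod_{a,b}\big(f_{ab}(v)-y\big)=\det\big[H(v)\otimes1-1\otimes H(v)-y\big]$$

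is a polynomial in $v$ of degree at most $D^2$. It is nonzero for all but finitely many $y$. For such $y$, the equations $f_{ab}(v)=y$ have at most $D^2$ solutions $(a,b,v)$ in total. Changing variables from $v$ to $y$ gives

$$\sum_{a,b}\int dv\;\mathbf 1\big(|f_{ab}|<\eta\big)\,|f_{ab}'|\le2\eta D^2.$$

The summed integrand is at least $1/2$ on the resonant set. ∎

Let $\tau$ be the normalized trace on Fock space, that is, the infinite-temperature state. Set $\|O\|_2^2=\tau(O^\dagger O)$ and define the seminorm

$$q_T(O)^2=\frac1T\int_0^\infty dt\;e^{-t/T}\,\|O(t)-O\|_2^2.$$

Spectral averaging [15] gives a golden-rule bound on it.

**Lemma 3.** *If $H=H(0)-vm$ with $m$ a projection, then $\int_{\mathbb R}dv\;q_T(m)^2\le4\pi T\,\|[H,m]\|^2$.*

*Proof.* Label the range and kernel of $m$ by 1 and 0. Put $B=mH(1-m)$, $\eta=1/2T$ and $R_0=(H_{00}-E-i\eta)^{-1}$. The off-diagonal block of $G=(H-E-i\eta)^{-1}$ is

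$$G_{10}=-(A-v)^{-1}BR_0,\qquad A=H(0)_{11}-E-i\eta-BR_0B^\dagger.$$

None of $A$, $B$, $R_0$ depends on $v$. Since $\operatorname{Im}A\le-\eta$, we have $\|e^{-itA}\|\le e^{-\eta t}$ for $t\geq0$. Plancherel's theorem gives $\int dv\,\|(A-v)^{-1}\phi\|^2\le\pi\|\phi\|^2/\eta$. Also $\int dE\,R_0R_0^\dagger=\pi/\eta$. Thus

$$\iint dv\,dE\;\|G_{10}\|_2^2\le(\pi/\eta)^2\|B\|^2.$$

Finally, $\|m(t)-m\|_2^2=2\|me^{-iHt}(1-m)\|_2^2$, so Plancherel's theorem in time gives $q_T(m)^2=(\pi T)^{-1}\int dE\,\|G_{10}\|_2^2$. Since $\|B\|\le\|[H,m]\|$, the claim follows. ∎

***Results.*** We begin with infinite times. Call a scatterer $j$ *$g$-shielded* if there are sets $\{j\}=\Lambda_0\subsetneq\Lambda_1\subsetneq\dots\subsetneq Z$, ending at $Z$, such that

$$\operatorname{dist}(\Lambda_k,\Lambda_{k+1}\setminus\Lambda_k)^2\ge g^2+36\,|\Lambda_{k+1}|\quad\text{for every }k.\tag{5}$$

**Theorem 1.** *There is an absolute constant $C_0$ with the following property. Suppose that*

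$$\beta:=C_0\sqrt{J/W}\,e^{-g^2/12}\le1/8$$

*and that $j$ is $g$-shielded. With probability at least $1-2\beta$, $H_Z$ has a spectral projection $\Pi_j$ with $\|\Pi_j-n_j\|\le\beta$. For each $k$, $\Pi_j$ lies within $\beta e^{-|\Lambda_{k+1}|}$ of an operator supported on $\Lambda_k$.*

Being spectral projections, the $\Pi_j$ commute with $H_Z$ and with each other. In *every* eigenstate, at every filling, $\langle n_j\rangle$ is within $\beta$ of 0 or 1. This is the eigenstate polarization criterion of Ref. [6]. Moreover $\sup_t\|n_j(t)-n_j\|\le2\beta$. No bound depends on $|Z|$.

*Proof.* We restore weak couplings scale by scale, as in Ref. [8], but follow only one conserved quantity. Fix all strengths except $v=V_j$. For step $k$, set

$$\nu=|\Lambda_{k+1}|,\qquad D=2^\nu,\qquad\hat H=H_{\Lambda_k}+H_{\Lambda_{k+1}\setminus\Lambda_k}.$$

Lemma 1 with $\mu=1/6$ and Eq. (5) give, for every allowed $v$,

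$$\|H_{\Lambda_{k+1}}-\hat H\|\le\varepsilon:=CJ\nu^2e^{-g^2/6-6\nu}.$$

Since $\nu4^\nu\le e^{2\nu}$, a suitable $C_0$ ensures

$$\beta_k:=D^2\sqrt{\varepsilon/W}\le\beta e^{-\nu}.$$

The sizes $\nu\ge2$ increase strictly with $k$, so $\sum_k\beta_k\le\beta$.

We have $\hat H(v)=\hat H(0)-vM$, where $M=a_j^\dagger a_j$ is built from the Gram matrix of $\Lambda_k$. Equation (2) gives $\|M-n_j\|\le1/8$. Take $\eta=\sqrt{\varepsilon W}$. By Lemma 2, $v$ is $\eta$-resonant for $\hat H$ with probability at most $4\eta D^2/2W=2\beta_k$. Outside an event of probability $2\beta$, no step is resonant. We assume this from now on.

Start with $\Pi^{(0)}=n_j$, which commutes with $H_{\{j\}}$. Suppose that $\Pi=\Pi^{(k)}$ is a projection supported on $\Lambda_k$, commutes with $H_{\Lambda_k}$, and obeys $\|\Pi-n_j\|\le1/8$. It then commutes with $\hat H$, and $\|\Pi-M\|\le1/4$.

Eigenvectors of $\hat H$ in the range of $\Pi$ have $\langle M\rangle\ge3/4$. Those in its kernel have $\langle M\rangle\le1/4$. By nonresonance, the two corresponding sets of eigenvalues are at distance at least $\eta$.

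Note that $\varepsilon/\eta=\beta_k/D^2<1/2$. Let $\Pi'=\Pi^{(k+1)}$ be the spectral projection of $H_{\Lambda_{k+1}}$ onto the closed $\varepsilon$-neighborhood of the first set. All its other eigenvalues lie within $\varepsilon$ of the second set. For eigenvectors $\psi$ of $H_{\Lambda_{k+1}}$ and $\phi$ of $\hat H$ that belong to opposite sets,

$$\langle\phi|\psi\rangle=\frac{\langle\phi|H_{\Lambda_{k+1}}-\hat H|\psi\rangle}{E_\psi-E_\phi},\qquad|E_\psi-E_\phi|\ge\eta/2.$$

Summing squares shows that $(1-\Pi)\Pi'$ and $\Pi(1-\Pi')$ each have norm at most $2\sqrt D\,\varepsilon/\eta$. Their difference is $\Pi'-\Pi$. Since $D\ge4$,

$$\|\Pi^{(k+1)}-\Pi^{(k)}\|\le4\beta_kD^{-3/2}\le\beta_k/2.$$

These increments sum to less than $\beta\le1/8$, which closes the induction. The last projection is $\Pi_j$. Summing the increments from step $k$ onward gives the locality bound. ∎

Shielding can be imposed on any configuration, including a typical KIB sample, without removing scatterers. Take a cylinder or a square of length $L=2^{k_*}L_0$, with $L_0\ge d$, and divide it dyadically into cells. By disk packing, a cell of length $2^kL_0$ holds at most $N_k$ scatterers, where

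$$N_k=3\cdot2^kL_0L_y/d^2\ \ \text{(cylinder)},\qquad N_k=6\cdot4^kL_0^2/d^2\ \ \text{(plane)}.$$

At each odd multiple of $2^kL_0$, for $0\le k<k_*$, cut the sample and insert an empty corridor of width

$$g_k=g+6\sqrt{N_{k+1}}.$$

In the plane, do this in both directions.

**Corollary.** *After this operation, every scatterer whose nearest neighbor is at distance at least $(g^2+36N_0)^{1/2}$ is $g$-shielded. The relative increase in length is at most*

$$\frac{g+15\sqrt{N_0}}{L_0}\ \ \text{(cylinder)},\qquad\frac g{L_0}+\frac{15k_*}d\ \ \text{(plane)}.$$

*In the plane, shielding only those scatterers in one chosen smallest cell costs at most $g/L_0+30/d$.*

*Proof.* Take for $\Lambda_1,\Lambda_2,\dots$ the contents of the successive dyadic cells containing $j$, omitting repetitions. Equation (5) holds at the first step by hypothesis, and afterward by the choice of $g_k$. The relative elongation is $\sum_kg_k/(2^{k+1}L_0)$, which gives the two bounds. For one chosen cell, keep only the corridors that bisect its ancestors. Their total width in each direction is $\sum_kg_k\le k_*g+12\cdot2^{k_*}\sqrt{N_0}$. ∎

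This has three consequences.

1. For any $d\ge4.38$, any $U$ and any $W>0$, choose $g$ to make $\beta$ small. A positive fraction of randomly placed scatterers is isolated enough to be shielded, by Eq. (6) below. There are then extensively many integrals of motion. On the cylinder the elongation tends to zero as $L_0\to\infty$.

2. For large $d$, choose $g^2=d^2/2$ and $N_0=d^2/72$. This is allowed when $d\ge21$ in the plane, or $d^3\ge216L_y$ on the cylinder. Now *all* scatterers are shielded, and $\beta=C_0\sqrt{J/W}\,e^{-d^2/24}$. Localization holds above the size-independent threshold $W=CJe^{-d^2/12}$. The elongation is $O(L_y/d^3)$ on the cylinder and $O(d^{-1}\ln L)$ in the plane.

3. A planar sample whose density stays bounded away from zero can contain orbitals that remember their initial occupation forever.

We next remove the corridors. Let the positions form a hard-disk gas of activity $\zeta$ in a square, or cylinder, of length $L$. This is the grand-canonical version of the KIB ensemble, with open ends.

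Let $\Xi(\Omega)$ be the partition function of the gas in a region $\Omega$. Define the pressure $p=\inf_xx^{-2}\ln\Xi(\text{square of side }x)$ and its cylinder analog $\lambda=\inf_xx^{-1}\ln\Xi(\text{segment of length }x)$. With $\sigma_j=2n_j-1$, the time-averaged autocorrelation is

$$\Gamma_j(T)=\frac1T\int_0^\infty dt\;e^{-t/T}\,\tau[\sigma_j(t)\sigma_j]=1-2q_T(n_j)^2.$$

It is nonnegative, being an average of $(1+\omega^2T^2)^{-1}$ over transition frequencies $\omega$.

**Theorem 2.** *Fix any $U$, any $W>0$ and a small $\delta>0$.*

*(a) Cylinder. With probability tending to one as $R\to\infty$, a given segment of length $R$ contains a cut with*

$$\|H_Z-H_{\rm left}-H_{\rm right}\|\le\varepsilon_R:=J\exp\!\big[-(\tfrac3{16}-\delta)(\ln R/\lambda)^2\big].$$

*Even operators on opposite sides of the cut obey $\|[O(t),O']\|\le4|t|\varepsilon_R\|O\|\|O'\|$. The current through the cut is at most $6\varepsilon_R$ in every state. With probability tending to one as $t\to\infty$, the net charge crossing a given section by time $t$ is at most $\exp[(4\lambda/\sqrt3+\delta)\sqrt{\ln t}\,]$.*

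*(b) Plane. Put $\theta=8\pi p/3$. For all large $T$,*

$$\liminf_{L\to\infty}L^{-2}\,\mathbb E\sum_j\Gamma_j(T)\ge T^{-\theta-\delta}.$$

*Moreover, $\max_j\Gamma_j(L^{2/\theta-\delta})\to1$ in probability as $L\to\infty$.*

*Proof.* Scatterers outside a region $\Omega$ can only forbid configurations inside it. Let $\Omega'\subset\Omega$ be at distance at least $d$ from the complement of $\Omega$. Conditionally on everything outside $\Omega$,

$$\mathbb P(\Omega\text{ is empty})\ge\frac1{\Xi(\Omega)},\qquad\mathbb P(\Omega\text{ holds exactly one scatterer, in }\Omega')\ge\frac{\zeta|\Omega'|}{\Xi(\Omega)}.\tag{6}$$

The function $\Xi$ is increasing and submultiplicative. Tiling shows that $\Xi\le e^{(\lambda+\delta')x}$ for a long segment of length $x$, and $\Xi\le e^{(p+\delta')\pi x^2}$ for a large disk of radius $x$. Below, $\delta'>0$ and $3/16-\mu>0$ are taken small in terms of $\delta$.

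(a) Divide the segment into pieces of length $x=(1-\delta')\ln R/(\lambda+\delta')$. Each is empty with conditional probability at least $R^{\delta'-1}$. The probability that none is empty is at most $\exp(-\lfloor R/x\rfloor R^{\delta'-1})$, which tends to zero.

Across an empty piece, Lemma 1 bounds the coupling by $CJe^{-\mu x^2}$, after a slight decrease of $\mu$ to sum over pairs. This is at most $\varepsilon_R$ for large $R$. Duhamel's formula gives the commutator bound.

The coupling changes the charge on the left by at most two. Each of its components with a definite charge change has norm at most $\varepsilon_R$. The current is therefore at most $(1+1+2+2)\varepsilon_R$.

For the last claim, take a segment next to the section with $\ln R=(4\lambda/\sqrt3+\delta/2)\sqrt{\ln t}$. Applying the first claim with a smaller $\delta$ gives $t\varepsilon_R\le J$. At most $3RL_y/d^2$ scatterers lie between the section and the cut, so the transferred charge is at most $6RL_y/d^2+6J$.

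(b) Suppose no other scatterer lies within distance $R$ of $j$. Lemma 1 with $X=\{j\}$ gives $\|[H_Z,n_j]\|\le CJe^{-\mu R^2}$. By Eq. (4), the coefficients of $a_j-c_j$ have absolute sum at most $Ce^{-\mu R^2}$. Since $\|[H_Z,c_k]\|\le CJ$, the projection $m=a_j^\dagger a_j$ satisfies

$$\|m-n_j\|\le Ce^{-\mu R^2},\qquad\|[H_Z,m]\|\le CJe^{-\mu R^2}.$$

The strength $V_j$ enters $H_Z$ only through $-V_jm$. Lemma 3 and the triangle inequality for $q_T$ give

$$\mathbb E_{V_j}[1-\Gamma_j(T)]\le C(1+J^2T/W)\,e^{-2\mu R^2}.\tag{7}$$

The right side is at most $1/2$ for $R^2=\ln T/(2\mu)+O(1)$.

Pack the sample with disjoint disks of radius $R+1$. By Eq. (6), each holds a scatterer isolated to distance $R$ with conditional probability at least $\pi\zeta\,e^{-(p+\delta')\pi(R+1)^2}$. All other scatterers contribute $\Gamma_j\ge0$. The average per unit area is thus at least $T^{-\pi(p+\delta')/2\mu-o(1)}$, which proves the first claim.

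For the second, choose $(p+\delta')\pi(R+1)^2=(2-\delta')\ln L$. With probability tending to one, some disk holds an isolated scatterer. At $T=L^{2/\theta-\delta}$ the right side of Eq. (7) tends to zero, and Markov's inequality applies. ∎

Part (a) applies on both sides of the transition reported by KIB. Its bound decays faster than the power law of Ref. [9] and needs no strong disorder. The weak-link mechanism itself is known [11,16], and here it produces an infinite dynamical exponent.

Diffusion in two dimensions would give $\Gamma\sim1/T$ and a relaxation time of order $L^2$. Part (b) excludes both whenever $\theta<1$. Since $p\le\zeta$, this is rigorously the case for $\zeta<3/(8\pi)$. Rare regions then dominate in two dimensions, in contrast with the usual picture [11]. At the KIB density and area fraction 0.4, the approximate scaled-particle equation of state [17] gives $\theta\approx0.6$. That number is an estimate, not a proved bound.

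Finally, we turn to a topological band. We use the following result of De Roeck, Giacomin, Huveneers and Prośniak (Theorem 1 of Ref. [9], with their Ising couplings set to zero).

> There are $\gamma_0,c,c'>0$ with this property. Consider $N$ spins with Hamiltonian $\sum_mh_m\sigma_m+\sum_I\Phi_I$. The $\sigma_m$ are Pauli $z$ matrices and the $h_m$ are independent and uniform on $[0,1]$. The deterministic Hermitian terms $\Phi_I$ are supported on intervals $I$, with $\|\Phi_I\|\le(\gamma/2)^{|I|}$ and $\gamma<\gamma_0$. With probability at least $e^{-\gamma^{c'}N}$, there is a unitary $\mathcal U$ diagonalizing the Hamiltonian in the $\sigma$ basis such that, for every $O$ supported on an interval $I$, both $\mathcal UO\mathcal U^\dagger$ and $\mathcal U^\dagger O\mathcal U$ are sums $\sum_{n\ge0}O_n$, with $O_n$ supported within distance $n$ of $I$ and $\|O_n\|\le\gamma^{cn}\|O\|$.

Take the entire LLL on an infinite cylinder of any circumference, with the $V_1$ interaction of strength $U$. Its orbitals are centered at $x=m\kappa$, where $\kappa=2\pi/L_y$. Add the potential

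$$V(x,y)=\sum_mh_m\,\varphi(x-m\kappa)+V'(x,y),\qquad h_m\in[0,1],$$

where $V'$ is any bounded potential of period $\kappa$ in $x$.

**Theorem 3.** *For every $L_y$ and $\epsilon>0$ there are a Schwartz function $\varphi$ and $U_0>0$ with the following property. If $|U|+\|V'\|_\infty\le U_0$, there is a stationary ergodic law for $(h_m)$ under which the infinite system almost surely has a complete set of commuting integrals of motion, exponentially localized with uniform constants. Its relative entropy per site, with respect to independent uniform $h_m$, is at most $\epsilon$.*

*Proof.* A potential depending only on $x$ is diagonal in the orbitals. Its entries are the values at $m\kappa$ of its convolution with $\pi^{-1/2}e^{-x^2}$. Choose $\hat\varphi(q)=\kappa\chi(q)e^{q^2/4}$, where $\chi$ is real, even, smooth and compactly supported, with $\sum_n\chi(q+2\pi n/\kappa)=1$. The convolution for $\varphi$ then equals $\delta_{m0}$ at $m\kappa$. The random potential therefore projects exactly to $\sum_mh_mn_m$.

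Group the other terms by the smallest interval $I$ containing their orbital indices. After a Jordan–Wigner transformation, $2H=\sum_mh_m\sigma_m+\sum_I\Phi_I$ up to a constant. The $\Phi_I$ are translation invariant, and Gaussian decay gives

$$\|\Phi_I\|\le C(L_y)\,U_0\,|I|^2e^{-\kappa^2(|I|-1)^2/8}.$$

Fix $\gamma<\gamma_0$ with $\gamma^{c'}\le\epsilon$ and $\gamma^c\le1/2$. For small $U_0$, the cited theorem applies on every finite interval.

Call $h$ *good* on an interval if some unitary conjugation $\alpha$ on that interval has two properties:

- Every $\alpha(\sigma_m)$ commutes with the interval's Hamiltonian and particle number.
- For $O$ supported on $I$, $\alpha^{\pm1}(O)$ lies within $\gamma^{cn}\|O\|$ of an operator supported within distance $n$ of $I$.

The good set $\mathcal G_N\subset[0,1]^N$ is closed, by compactness of the unitary group. Its measure is at least $e^{-\epsilon N}$. Number conservation costs only a null set, since a common shift of the $h_m$ separates the spectra of different number sectors.

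Tile the line with independent samples of the uniform measure on $\mathcal G_N$, and shift the tiling uniformly at random. This law is stationary, with relative entropy per site at most $\epsilon$. Take a weak subsequential limit as $N\to\infty$. The entropy bound survives by lower semicontinuity [18].

Let $\mathcal X_r$ be the closure of the set of sequences that are good on some interval containing $[-r,r]$. At finite $N$ it has probability at least $1-(2r+1)/N$. The limit law is therefore supported on $\bigcap_r\mathcal X_r$. Relative entropy per site is the average of its values on ergodic components [18]. Some ergodic component thus has both this support and the entropy bound.

For $h\in\bigcap_r\mathcal X_r$, choose sequences $h^{(r)}\to h$ that are good on intervals exhausting the line, with conjugations $\alpha_r$. For each local $O$, the uniform tails confine $\alpha_r^{\pm1}(O)$ to a norm-compact set. A diagonal subsequence converges to an automorphism $\alpha$ and its inverse, with the same tails.

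The commutators of $\alpha_r(\sigma_m)$ with the local terms of $H$ have a common summable bound. Their sum vanishes for each $r$, hence also in the limit. The operators $\alpha(\sigma_m)$ are therefore conserved. They form a complete commuting set, because the $\sigma_m$ do. ∎

***Conclusion.*** The Gaussian tails of Landau orbitals permit unconditional proofs of ergodicity breaking for the KIB scatterer Hamiltonian, including in planar geometry and at strong interaction. The same tails make relaxation anomalous for randomly placed scatterers, whatever the couplings. On a cylinder, a Chern number alone does not forbid MBL.

We have not proved infinite-time localization for the unmodified random ensemble. Theorem 1 needs corridors, and its integrals of motion are extensive in number but not shown to be complete. In the plane, an extensive number of them comes with a scatterer density falling as $1/\ln^2L$, so there is no conflict with the avalanche argument [10].

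Theorem 3 rests on Ref. [9] and uses a correlated disorder law that is not given explicitly. It makes no claim about the isotropic Gaussian disorder simulated by KIB. All the results concern projected Hamiltonians, and we have not treated mixing with other bands.
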